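\documentclass[aps,prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\begin{document}
\title{Tests of the no-hair theorem with the surviving spins of coalescing black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waveform tests of the no-hair theorem report limits of 1\% at best on the fractional deviation $\Delta Q/Q$ of a black hole's quadrupole moment, and they address one of its five components. In this Letter we constrain the other four, which remove spin from the hole long before the coalescence. We derive closed-form bounds on their time-integrated square. For the primary of GW241011, left undisturbed for a time $T$, their root-mean-square size is below $3\times10^{-6}(10^4\,{\rm yr}/T)^{1/2}$ of the Kerr quadrupole if they corotate with the horizon. For near-horizon hair with any slower rotation, including none, the coefficient becomes $4\times10^{-5}$, provided that the hole absorbs at least 1\% of incident waves. For 95\% of quadrupole shapes, the complete deviation then obeys $|\Delta Q/Q|<4\times10^{-4}$ at $T=10^4$ yr. A deviation that is exactly symmetric about the spin axis is not constrained by this method.
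\end{abstract}

\maketitle

\textit{Introduction.}---Gravitational-wave (GW) astronomy began with the binary black hole GW150914~\cite{GW150914}. The LIGO-Virgo-KAGRA (LVK) catalog now contains hundreds of coalescences~\cite{GWTC5}, which support a broad program of tests of general relativity (GR)~\cite{TGR}. A few of these events have well-measured spins. The heavier object in GW241011 has a dimensionless spin above $0.69$ at 95\% credibility~\cite{GW241011}.

The no-hair theorem makes two predictions about a stationary, rotating, uncharged black hole. The hole is axisymmetric~\cite{Hawking}, and its multipole moments are fixed by its mass $M$ and angular momentum $J=\chi M^2$~\cite{Carter}. In particular, its quadrupole is $Q=-\chi^2M^3$ (we set $G=c=1$). A general departure from this quadrupole is a trace-free tensor with five components, four of which break axisymmetry. Such departures occur, for example, in microstate geometries~\cite{Bianchi}.

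The theorem has been examined in several ways. Isi \textit{et al.}~\cite{Isi} used the ringdown of GW150914 to reach the 10\% level. Li, Han and Yang~\cite{LHY} fitted their $\Psi_{\rm FD}$ waveform to GW150914 and GW200129 and obtained $\Delta Q/Q\simeq5\%$, with a preference for a nonzero value in the second event. Li and Han~\cite{LH} later reported $0.07\pm0.02$ for GW200129 and $0.00\pm0.01$ for both GW230814 and GW250114. The last value is the tightest we know of. The inspiral test of Krishnendu, Arun and Mishra~\cite{KAM} constrains the primary of GW241011 at order unity, or at about 10\% if both bodies share the same deviation~\cite{GW241011,Sanger}. It has also been extended to the octupole~\cite{Das}. All of these analyses assume axisymmetry. Loutrel \textit{et al.}~\cite{Loutrel} constructed inspiral waveforms without that assumption, but we know of no resulting limit for an observed black hole.

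Here we use the long period that precedes the observed signal. Non-axisymmetric hair exerts a torque, so a hole that is still spinning cannot have carried much of it. The principle is not new. It underlies Hawking's rigidity theorem~\cite{Hawking,HH} and the age-based limits on neutron-star ellipticity~\cite{Wette}. Related arguments constrain light bosons~\cite{AD,GW241011}, unstable horizonless objects~\cite{Barausse}, and deformed Galactic compact objects~\cite{Prabhu}. We turn it into explicit bounds on black-hole multipoles that are independent of the birth spin. We also treat slowly rotating and static hair, for which a limit based on GW emission alone fails. We then apply the bounds to published masses and spins.

\textit{Spin-down Model.}---Let $I_L$ and $S_L$ be the deviations from Kerr of the symmetric trace-free mass and current moments of order $\ell\geq2$~\cite{Thorne}. Time-dependent moments are defined through the radiation field, so the source need not be weak or slow. Static moments are the zero-frequency limit. Each tensor splits into orthogonal parts with azimuthal number $m=0,\dots,\ell$ about the spin axis. We define
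\begin{equation}
\epsilon_{\ell m}^2=\frac{(2\ell-1)!!}{\ell!\,M^{2\ell+2}}
\left[|I_L^{m}|^2+\frac{4\ell^2}{(\ell+1)^2}|S_L^{m}|^2\right],
\label{eps}
\end{equation}
where $|I_L|^2=I_LI_L$. The size relative to the Kerr moment is $\delta_{\ell m}=\epsilon_{\ell m}/\chi^\ell$. For an axisymmetric mass quadrupole, $\delta_{20}$ equals the ratio $|\Delta Q/Q|$ of Refs.~\cite{LHY,LH}. The remaining components are measured by $\epsilon_\perp^2=\epsilon_{21}^2+\epsilon_{22}^2$ and $\delta_\perp=\epsilon_\perp/\chi^2$.

We describe the hole by its irreducible mass $\mu$~\cite{Christodoulou} and by $w=\chi/(1+\sqrt{1-\chi^2})$, so that
\begin{equation}
M^2=\mu^2(1+w^2),\quad J=2\mu^2w,\quad \Omega_H=\frac{w}{2M}.
\label{kerr}
\end{equation}
Here $\Omega_H$ is the angular velocity of the horizon. We make three assumptions.

(i) The hair is a perturbation. The total mass and angular momentum satisfy $\chi<1$ and Eq.~(\ref{kerr}), and GW fluxes take their GR form.

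(ii) During a time $T$ before the coalescence, the hole undergoes no other merger, and accretion and external torques are negligible.

(iii) The non-axisymmetric hair is a sum of harmonics $e^{i(m\phi-\omega t)}$ with slowly varying amplitudes and frequencies, and $0\leq\omega\leq m\Omega_H$. Quadratic quantities are averaged over beats, so they add over harmonics.

The range in (iii) is the one that the hole can power. Emission changes the mass by $dM=(\omega/m)dJ$, while $d\mu$ has the sign of $dM-\Omega_HdJ$. Emission outside this range would therefore reduce the horizon area. Hair that is anchored to the hole corotates, with $\omega=m\Omega_H$.

The power radiated by one harmonic follows from the multipole flux formula~\cite{Thorne}. At order $\ell$, it is the bracket of Eq.~(\ref{eps}) multiplied by
\[
\frac{(\ell+1)(\ell+2)\,\omega^{2\ell+2}}{\ell(\ell-1)\,\ell!\,(2\ell+1)!!}.
\]
The flux of angular momentum is $m/\omega$ times the power, namely
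\begin{equation}
\begin{aligned}
N_\infty&=mM\sum_\ell c_\ell\,(M\omega)^{2\ell+1}\epsilon_{\ell m}^2,\\
c_\ell&=\frac{(\ell+1)(\ell+2)}{\ell(\ell-1)(2\ell-1)!!\,(2\ell+1)!!}.
\end{aligned}
\label{Ninf}
\end{equation}
Thus $c_2=2/15$ and $c_3=2/945$. For a rigid rotor with equatorial moments of inertia differing by $\Delta I$, Eq.~(\ref{Ninf}) gives the standard torque $(32/5)\Delta I^2\Omega^5$.

The torque~(\ref{Ninf}) vanishes as $\omega\to0$. In the frame of the horizon, however, a slow pattern oscillates at a frequency near $m\Omega_H$, and this causes friction. To compute the friction we need a fourth assumption, which is used only for slow harmonics.

(iv) The source of the hair lies in a thin layer next to the horizon, and the linearized vacuum equations hold outside it. The hole absorbs at least a fraction $\mathcal A$ of the wave incident on the layer. The angular momentum stored in the hair grows by no more than the final $J$.

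The first two conditions describe a Kerr exterior with a partially absorbing surface, as in Ref.~\cite{Maggio}. A classical horizon has $\mathcal A=1$. The last condition is generous for a perturbation.

Fix $m$, a frequency $0<\omega<m\Omega_H$, a spheroidal index and a parity. The exterior perturbations then form a two-dimensional space with a conserved flux~\cite{TP}. Let $a_{\rm out},a_{\rm in}$ be the wave amplitudes at infinity and $b_{\rm in},b_{\rm out}$ those near the horizon. We normalize them so that the outward flux of angular momentum is
\begin{equation}
|a_{\rm out}|^2-|a_{\rm in}|^2=|b_{\rm in}|^2-|b_{\rm out}|^2.
\label{flux}
\end{equation}
The sign on the right expresses superradiance: absorbing the ingoing wave lowers the spin of the hole. By Eq.~(\ref{flux}), the matrix $U$ that maps $(b_{\rm in},b_{\rm out})$ to $(a_{\rm out},a_{\rm in})$ belongs to $U(1,1)$, so $|U_{11}|=|U_{22}|$.

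Ordinary scattering off a Kerr hole has $b_{\rm out}=0$. It defines the amplification factor $Z>0$ through $1+Z=|U_{11}/U_{21}|^2$. The field of the hair instead has $a_{\rm in}=0$, which gives
\[
|b_{\rm out}|^2=\left|\frac{U_{21}}{U_{22}}\right|^2|b_{\rm in}|^2=\frac{|b_{\rm in}|^2}{1+Z}.
\]
Substitution into Eq.~(\ref{flux}) relates the incident flux to the radiated one:
\begin{equation}
|b_{\rm in}|^2=\left(1+Z^{-1}\right)|a_{\rm out}|^2.
\label{recip}
\end{equation}
Let $N_{\rm in}$ be the sum of $|b_{\rm in}|^2$ over spheroidal indices and parities. The braking torque on the hole obeys $N_H\geq\mathcal AN_{\rm in}$. By the second law, any additional passive coupling to a pattern slower than the horizon can only increase it.

At low frequency, the lowest spheroidal mode with $m=1,2$ has~\cite{SC,Page}
\begin{equation}
\begin{gathered}
Z=\frac{64}{225}\,m\chi B_m(M\omega)^5\,[1+O(M\omega)],\\
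B_1=1-\tfrac34\chi^2,\qquad B_2=1+3\chi^2.
\end{gathered}
\label{Z}
\end{equation}
Each higher mode is suppressed by a further factor of order $(M\omega)^2$. The powers of $\omega$ in Eqs.~(\ref{Ninf}) and (\ref{Z}) cancel in Eq.~(\ref{recip}). A static quadrupole therefore carries the finite incident flux
\begin{equation}
N_{\rm in}=\frac{15M}{32\chi}\left(\frac{\epsilon_{21}^2}{B_1}+\frac{\epsilon_{22}^2}{B_2}\right),
\label{static}
\end{equation}
to which higher modes add positive terms.

Equation~(\ref{static}) can be checked without taking a limit. A static tidal field $\mathcal E_{ij}$ with a single $m$ exerts the torque $(m/2)\lambda|\mathcal E|^2$ on a Kerr hole, where $\lambda=(8/45)m\chi B_mM^5$~\cite{Poisson}. The induced moment has norm $\lambda|\mathcal E|$ and is displaced by a quarter period in azimuth~\cite{LTC}. The reflection $(t,\phi)\to(-t,-\phi)$ gives a solution that is outgoing at the horizon, with the same tidal field and the opposite moment. The difference of the two solutions is a pure quadrupole with $|I|=2\lambda|\mathcal E|$. Its ingoing part carries the flux $m|I|^2/(8\lambda)$, which equals Eq.~(\ref{static}) because $|I|^2=(2/3)M^6\epsilon_{2m}^2$.

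\textit{Results.}---A subscript $f$ denotes a value at the end of the interval $T$, which is the value measured in the inspiral. All time integrals run over that interval. For corotating hair, assumptions (i)--(iii) imply, for every $\ell\geq2$ and $m\geq1$,
\begin{equation}
\int\epsilon_{\ell m}^2\,dt\leq\frac{M_f}{1+w_f^2}
\left(\frac2m\right)^{2\ell+2}\frac{w_f^{-2\ell}-1}{2\ell c_\ell}.
\label{A1}
\end{equation}
The quadrupole components also obey the joint bound
\begin{equation}
\int(\epsilon_{21}^2+64\epsilon_{22}^2)\,dt\leq120M_f\,\frac{1-w_f^2}{w_f^4}.
\label{A2}
\end{equation}
For static hair, assumptions (i)--(iv) imply
\begin{equation}
\int(9\epsilon_{21}^2+\epsilon_{22}^2)\,dt\leq\frac{256M_f}{15\mathcal A(1+w_f^2)}.
\label{B}
\end{equation}
For an arbitrary, evolving mixture of frequencies, they imply
\begin{equation}
\int\epsilon_\perp^2\,dt\leq\frac{15M_f}{1+w_f^2}
\left(\frac{1-w_f}{x^5}+\frac{C}{\mathcal A}\right).
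\label{C}
\end{equation}
Here $x<w_f/2$ and $C$ are any positive constants such that the Kerr amplification factors with $m=1,2$ satisfy
\begin{equation}
Z\leq C(M\omega)^5\quad\text{for }M\omega\leq x,\ \chi\geq\chi_f.
\label{Zbound}
\end{equation}

To prove these bounds, let $P$ and $N$ be the total radiated fluxes, so that $\dot M=-P$ and $\dot J=-N$. Assumption (iii) gives $0\leq P\leq\Omega_HN$. Hence $\dot M-\Omega_H\dot J\geq0$, and $\mu$ never decreases. Since $w=J/(2\mu^2)$, throughout the interval
\begin{equation}
M\geq M_f,\quad \mu\leq\mu_f,\quad w\geq w_f,\quad
N\leq-2\mu_f^2\,\dot w.
\label{mono}
\end{equation}
Suppose that $N\geq Mg(w)X(t)$ with $g>0$ and $X\geq0$. Then $X\leq-2\mu_f^2\dot w/[M_fg(w)]$. The initial $w$ is below 1, so
\begin{equation}
\int X\,dt\leq\frac{2M_f}{1+w_f^2}\int_{w_f}^1\frac{dw}{g(w)}.
\label{budget}
\end{equation}

For corotation, $M\omega=mw/2$. Every term in Eq.~(\ref{Ninf}) is nonnegative, so we may take $X=\epsilon_{\ell m}^2$ and $g=c_\ell m^{2\ell+2}(w/2)^{2\ell+1}$. This proves Eq.~(\ref{A1}). The choice $X=\epsilon_{21}^2+64\epsilon_{22}^2$ and $g=w^5/240$ proves Eq.~(\ref{A2}).

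Angular momentum removed by friction is either radiated or stored in the hair. If $J_i$ is the initial total, assumption (iv) and Eq.~(\ref{mono}) give
\begin{equation}
\int N_H\,dt\leq(J_i-J_f)+J_f\leq2\mu_f^2=\frac{2M_f^2}{1+w_f^2}.
\label{budgetH}
\end{equation}
For $0\leq\chi\leq1$ we have $\chi B_1\leq4/9$ and $\chi B_2\leq4$. Equation~(\ref{static}) then gives $N_H\geq(15/128)\mathcal AM_f(9\epsilon_{21}^2+\epsilon_{22}^2)$, and Eq.~(\ref{B}) follows.

For a general spectrum, write $\epsilon_\perp^2=\epsilon_>^2+\epsilon_<^2$, where the two terms collect the harmonics that have $M\omega>x$ and $M\omega\leq x$ at the given time. By Eq.~(\ref{Ninf}), $N\geq(2/15)Mx^5\epsilon_>^2$. Equation~(\ref{budget}) then bounds $\int\epsilon_>^2dt$ by the first term of Eq.~(\ref{C}). For a slow harmonic, we sum Eq.~(\ref{recip}) over modes and use Eq.~(\ref{Zbound}) to obtain $N_{\rm in}\geq N_\infty/[C(M\omega)^5]$. The total $N_\infty$ is the same in the spheroidal and spherical bases, and it is at least its $\ell=2$ term. Thus $N_H\geq2\mathcal AM_f\epsilon_<^2/(15C)$, and Eq.~(\ref{budgetH}) supplies the second term of Eq.~(\ref{C}). This completes the proof.

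For numerical values we take $\mathcal A=0.01$, $x=0.1$ and $C=100$. The leading coefficient in Eq.~(\ref{Z}) never exceeds $512/225\simeq2.3$, so this $C$ allows a factor above 40 for corrections of relative order $M\omega\leq0.1$. The pair $(x,C)$ rests on the low-frequency expansion with this margin, and we do not prove it as an exact inequality. It is not needed for Eqs.~(\ref{A1})--(\ref{B}).

The primary of GW241011 has $M_f=19.6^{+3.6}_{-2.5}M_\odot$ and $\chi_f=0.78\pm0.09$~\cite{GW241011}. The updated spin, $0.76\pm0.07$, has the same lower limit~\cite{GWTC5}. These values were obtained with Kerr templates, consistently with assumption (i). Our bounds weaken with increasing mass and decreasing spin. We therefore use $M_f\leq23.2M_\odot=1.143\times10^{-4}$~s and $\chi_f\geq0.69$ ($w_f\geq0.400$), which hold together with at least 90\% credibility. Since $\chi\geq\chi_f$ at earlier times, $\delta_{\ell m}\leq\epsilon_{\ell m}/\chi_f^\ell$. Equations~(\ref{A2}) and (\ref{C}) become
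\begin{equation}
\int\delta_\perp^2\,dt\leq
\begin{cases}
2.0\ {\rm s}&\text{(corotating)},\\
460\ {\rm s}&\text{(any pattern speed)}.
\end{cases}
\label{main}
\end{equation}
These limits do not depend on the value of $T$. The hole can have spent at most 54 days of the interval with $\delta_\perp\geq1\%$, and at most 2.2 days with $\delta_\perp\geq5\%$.

Dividing by $T$ and taking the square root bounds the root-mean-square (rms) deviation. This also bounds the deviation at coalescence, unless the hair was growing. The time $T$ is an astrophysical input. For comparison, a circular binary with the masses of GW241011 needs $5\times10^4$ yr to merge from a separation of one solar radius~\cite{Peters}. If the binary formed dynamically, $T$ also includes the earlier life of the primary. We adopt $T=10^4$ yr in Table~\ref{limits}. Any $T$ above two months already gives an rms limit below 1\%. At $T=10^4$ yr, Eq.~(\ref{A1}) also bounds corotating octupoles by $\delta_{31}<1.2\times10^{-4}$, $\delta_{32}<7.5\times10^{-6}$ and $\delta_{33}<1.5\times10^{-6}$.

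\begin{table*}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
&&&\multicolumn{2}{c|}{Corotating}&\multicolumn{2}{c|}{Static}&\multicolumn{2}{c|}{Any pattern speed}\\
Event&$M_f/M_\odot$&$\chi_f$&$\delta_\perp$&$\delta_{22}$&$\delta_\perp$&$\delta_{21}$&$\delta_\perp$&$|\Delta Q/Q|$\\ \hline
GW241011&$\leq23.2$&$\geq0.69$&$2.6\times10^{-6}$&$3.2\times10^{-7}$&$1.6\times10^{-6}$&$5.2\times10^{-7}$&$3.9\times10^{-5}$&$3.7\times10^{-4}$\\ \hline
GW200129&$\leq45$&$\geq0.4$&$4.1\times10^{-5}$&$5.1\times10^{-6}$&$6.7\times10^{-6}$&$2.3\times10^{-6}$&$1.9\times10^{-4}$&$1.8\times10^{-3}$\\ \hline
\end{tabular}
\caption{Upper limits on the rms fractional quadrupole deviation of the primary, from Eqs.~(\ref{A2})--(\ref{C}) with $T=10^4$ yr and $\mathcal A=0.01$. All entries scale as $T^{-1/2}$. The last column includes the axisymmetric component and holds for 95\% of shapes. The second row is conditional on a disputed spin measurement.}
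\label{limits}
\end{table*}

We next bound the complete mass quadrupole, whose magnitude is $|\Delta Q|=(\tfrac32I_{ij}I_{ij})^{1/2}$. Up to a common sign, the eigenvalues of $I_{ij}$ are
\[
\tfrac23|\Delta Q|\cos(\gamma+2\pi k/3),\qquad k=0,1,2,
\]
where $0\leq\gamma\leq\pi/6$ is Bohr's triaxiality angle~\cite{Bohr}. For a unit spin direction $s_i$, the $m=0$ part has magnitude $\tfrac32|I_{ij}s_is_j|$. This is at most $|\Delta Q|\cos\gamma$, because the $k=0$ eigenvalue has the largest modulus. Orthogonality of the different $m$ gives, for every orientation,
\begin{equation}
|\Delta Q/Q|\,\sin\gamma\leq\delta_\perp.
\label{shape}
\end{equation}
Hair of a fixed triaxial shape therefore cannot avoid the bound by aligning with the spin.

On the unit sphere of trace-free symmetric tensors, the uniform measure weights a shape by the product of its eigenvalue differences. That product is proportional to $\sin3\gamma$, so the fraction of shapes with $\gamma<\gamma_0$ is $1-\cos3\gamma_0$. It follows that 95\% of shapes have $\sin\gamma>0.1056$. For these shapes, GW241011 gives
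\begin{equation}
\left|\frac{\Delta Q}{Q}\right|_{\rm rms}<3.7\times10^{-4}
\left(\frac{10^4\,{\rm yr}}{T}\right)^{1/2},
\label{total}
\end{equation}
and the coefficient falls to $2.4\times10^{-5}$ for corotation. At $T=10^4$ yr, the limit from Eq.~(\ref{shape}) is tighter than 1\% for all but a fraction $7\times10^{-5}$ of shapes.

The same argument applies to GW200129 if its primary spins rapidly. Hannam \textit{et al.}~\cite{Hannam} found $M_f=39^{+6}_{-7}M_\odot$ and $\chi_f=0.9^{+0.1}_{-0.5}$, although the spin inference is sensitive to the treatment of a detector glitch~\cite{Payne}. Their values give the second row of Table~\ref{limits}. If the 5--7\% deviation reported for this event~\cite{LHY,LH} is persistent hair on the primary, its non-axisymmetric part must be below 0.4\% of its magnitude.

\textit{Discussion.}---A measured spin limits how much non-axisymmetric structure a black hole can have carried. Equations~(\ref{A1})--(\ref{C}) make this quantitative. Rapid patterns are limited by radiation and slow patterns by absorption. For GW241011 and $T=10^4$ yr, the limit on four of the five quadrupole components is about 250 times smaller than the 1\% reported for the fifth~\cite{LH}, and more than 1000 times smaller than the 5\% of Ref.~\cite{LHY}. The gain comes from the long baseline, since $T/M_f\sim10^{15}$.

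We have not improved the limit on a deviation that is exactly symmetric about the spin axis. Such hair is stationary both at infinity and in the frame of the horizon, so it exerts no torque. This is the case assumed in the $\Psi_{\rm FD}$ model and realized in many modified theories of gravity. Equation~(\ref{total}) does not apply to it, and our results neither confirm nor refute the GW200129 anomaly in that form. They show instead that any persistent percent-level hair on these rapidly spinning holes must, under our assumptions, be very nearly of that form.

The method has three further limitations. It does not bound hair that appears only in the final days, such as a deformation induced by the companion. For slow patterns it needs assumption (iv), which excludes perfect mirrors and matter far from the horizon. Finally, converting Eq.~(\ref{main}) into an amplitude requires a lower limit on $T$. We have analyzed no strain data, and every limit above follows by inserting published parameters into the derived formulas.

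The corotating bound improves rapidly with spin, so future events with $\chi_f$ close to unity will tighten it. Corotating hair would also emit a nearly monochromatic signal at the frequency $m\Omega_H/2\pi$. A search for this signal in data recorded before a nearby coalescence would test the same moments without an assumption about the age of the hole.

\end{document}
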